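\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[KMS Dirichlet forms and unitary groups]{KMS Dirichlet forms and
positivity preserving unitary groups on von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L57, 46L51, 47D06}

\begin{abstract}
We give a short proof of the theorem of Cipriani and Zegarlinski which
produces completely Dirichlet forms on a von Neumann algebra $M$ out of
eigenvectors of a modular operator. The form is written as a squared
derivative along a positivity preserving unitary group on the standard space
of $M_2(M)$. Closability, reality and the Beurling--Deny inequality are read
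off from this one identity. The same group shows that the eigenvector
determines the form and that the semigroup is always GNS symmetric, a property
originally obtained under an additional core assumption. We also give a short
proof of the representation of these forms by commutators.
\end{abstract}
\maketitle

\section{Introduction and description of the results}

On a von Neumann algebra with a trace, completely Dirichlet forms are
described by closable derivations (see \cite{CS}). Equilibrium states at
finite temperature are usually not traces, and for them one works on a
standard form $(M,L^2(M),L^2_+(M),J)$, as in \cite{Cip}. Examples in this
setting were constructed in \cite{Cip}, Section 5, and, by averaging along the
modular group, in \cite{Park}.

Cipriani and Zegarlinski \cite{CZ} attach a quadratic form on $L^2(M)$ to two
numbers $\mu,\nu>0$ and a closed operator $Y$ affiliated to $M$, such that the
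cyclic vector $\xi_0$ lies in the domains of $Y$ and $Y^*$. Their main
theorem, \cite{CZ} Theorem 2.5, says that the form is closable, that its
closure generates a positivity preserving semigroup, and that this closure is
a conservative completely Dirichlet form exactly when
$\Delta_0^{1/2}Y\xi_0=(\mu/\nu)Y\xi_0$. They expand the form and examine its
terms one at a time. As $Y$ is unbounded, this takes three preparatory results
(\cite{CZ} Lemmas 2.2--2.4). The first obtains closability from a densely
defined adjoint. The second treats the modulus of a vector in $D(Y)$ by
regularization and monotone convergence. The third finds the sign of the mixed
terms through the polar decomposition of $Y$, the joint spectral measure of
$|Y|$ and $J|Y|J$, and a further regularization.

We know of no other proof of the whole statement. Wirth \cite{W} has since
shown that closable symmetric derivations on Tomita algebras give completely
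Dirichlet forms. His theorem goes far beyond inner derivations, but it assumes
covariance under the modular group and rests on Haagerup's reduction to the
tracial theory. Vernooij and Wirth \cite{VW} characterize the bounded
conservative completely Dirichlet forms, and for unbounded ones they go in the
opposite direction, from a form to a derivation.

In this work the form is never expanded. We write it as
\[
\E[\xi]=\lim_{t\to0}t^{-2}\|U_tV\xi-V\xi\|^2,\qquad V\xi:=\diag(\mu\xi,\nu\xi),
\]
where $U_t$ is a unitary group preserving the standard cone of $M_2(M)$. One
can then argue as for the Dirichlet integral on $\R$, with $U_t$ in the role
of the translations. The form is closable because the generator of a unitary
group is closed. The Beurling--Deny inequality holds because it holds for
each difference quotient. The three lemmas above are not needed, nor is any
result from the theory of Dirichlet forms.

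The $2\times2$ matrices we use are not new. In finite dimensions,
Mittnenzweig and Mielke (\cite{MM}, Section 2.3) use the same block operator,
with a diagonal weight, to write Lindblad generators with detailed balance as
partial traces of double commutators. Behind it lies Connes' matrix trick
\cite{Con}. Forms with a self-adjoint coefficient affiliated to the
centralizer are those of \cite{Cip} Proposition 5.4. What we add is that
exponentiating the block operator removes the difficulties caused by the
unboundedness of $Y$, on an arbitrary $\sigma$-finite $M$. The passages from a
form to its closure and to its resolvent are the classical ones (compare
\cite{Cip}, Sections 4 and 5, and \cite{CZ}); we write them out for
completeness.

In Section 2 we prove \cite{CZ} Theorem 2.5 in full. Section 3, which that
proof does not use, deals with its two companions. We obtain the GNS symmetry
of \cite{CZ} Theorem 2.6 without assuming that $M'\xi_0$ is a core for $Y$,
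since this turns out to be automatic. We then derive the commutator formula of
\cite{CZ} Theorem 2.12. The results of \cite{CZ} on coercivity and
superboundedness are not discussed here.

\section{Dirichlet forms and unitary groups on standard forms}

Fix a standard form $(M,L^2(M),L^2_+(M),J)$ and a faithful normal state
$\omega_0$, with cyclic vector $\xi_0\in L^2_+(M)$. The closure of
$x\xi_0\mapsto x^*\xi_0$ is $S_0=J\Delta_0^{1/2}$, the modular group is
$\sigma$, and $M_0$ is the algebra of its entire elements. We put
$j(A):=JAJ$ and call $\xi$ \emph{real} if $J\xi=\xi$. We use the following
basic facts (see \cite{BR} Section 2.5, \cite{Ara} Theorem 4 for b), and
\cite{SW} for d)).

\smallskip\noindent
a) One has $j(M)=M'$. The cone $L^2_+(M)$ is the closure of
$\{xj(x)\xi_0:x\in M\}$. It is self-polar, consists of real vectors, and is
invariant under $xj(x)$ for all $x\in M$.

\smallskip\noindent
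b) A real vector splits as $\xi=\xi_+-\xi_-$, with $\xi_\pm\in L^2_+(M)$
orthogonal. The map $\xi\mapsto\xi_+$ is the nearest point projection onto the
cone, so it is continuous. Moreover $\xi_+=p'\xi$, where the projection
$p'\in M'$ is the support of $\xi_+$.

\smallskip\noindent
c) The space $M\xi_0\cap M'\xi_0$ is dense, since
$y\xi_0=j(\sigma_{-i/2}(y^*))\xi_0$ for $y\in M_0$.

\smallskip\noindent
d) The algebra $M_n(M)$ acts standardly, by matrix multiplication, on
$M_n(L^2(M))$, where $\|[\xi_{kl}]\|^2=\sum_{k,l}\|\xi_{kl}\|^2$ and
$J[\xi_{kl}]=[J\xi_{lk}]$. The state $\omega_0\otimes{\rm tr}_n$ has cyclic
vector $\Omega_n:=n^{-1/2}\diag(\xi_0,\dots,\xi_0)$. Taking $x$ diagonal in
a), one sees that diagonal matrices with entries in $L^2_+(M)$ belong to the
standard cone.

\smallskip
A nonnegative quadratic form $(\E,\F)$ is given the value $+\infty$ outside
its domain $\F$. It is then closed if and only if it is lower semicontinuous.
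If it is closed and densely defined, then $\E[\xi]=\|H^{1/2}\xi\|^2$ for a
self-adjoint $H\ge0$, and it generates the contraction semigroup
$T_t:=e^{-tH}$ (see \cite{Kato}). The form is \emph{$J$-real} if
$\E[J\xi]=\E[\xi]$ for all $\xi$. The \emph{first Beurling--Deny condition}
reads
\[
\xi=J\xi\in\F\quad\Longrightarrow\quad
\xi_\pm\in\F\quad\text{and}\quad\E(\xi_+|\xi_-)\le0 .
\]
For real $\xi$, let $\xi\wedge\xi_0:=\xi_0-(\xi_0-\xi)_+$ be its projection
onto $\xi_0-L^2_+(M)$. A closed, densely defined, $J$-real form is a
\emph{Dirichlet form} with respect to $(M,\omega_0)$ if
$\E[\xi\wedge\xi_0]\le\E[\xi]$ for all real $\xi$. A semigroup is
\emph{positivity preserving} if it leaves the cone invariant, and
\emph{Markovian} if it also leaves $\{\xi:0\le\xi\le\xi_0\}$ invariant. These
properties hold \emph{completely} if, for every $n$, they hold with respect to
$\Omega_n$ for the ampliations
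\[
\E^n\bigl[[\xi_{kl}]\bigr]:=\sum_{k,l=1}^n\E[\xi_{kl}],\qquad
T^n_t[\xi_{kl}]:=[T_t\xi_{kl}].
\]
Finally, the form is \emph{conservative} if $\E[\xi_0]=0$, and the semigroup
is so if $T_t\xi_0=\xi_0$ for all $t\ge0$. Both conditions mean that
$\xi_0\in\ker H$.

\subsection{The unitary group associated to an affiliated operator}

Let $\mu,\nu>0$ and let $Y$ be a closed, densely defined operator affiliated
to $M$, that is, $z'Y\subseteq Yz'$ for all $z'\in M'$. Then $Y^*$ is
affiliated to $M$ as well, so $D:=D(Y)\cap D(Y^*)$ is invariant under $M'$.
Following \cite{CZ}, consider on their natural domains the operators
\[
d_Y^{\mu,\nu}:=i(\mu Y-\nu j(Y^*)),\qquad
d_{Y^*}^{\nu,\mu}:=i(\nu Y^*-\mu j(Y))
\]
and, on the intersection of these domains, the form
\[
\tilde\E[\xi]:=\|d_Y^{\mu,\nu}\xi\|^2+\|d_{Y^*}^{\nu,\mu}\xi\|^2,\qquad
\xi\in\tilde\F:=D\cap JD.
\]
Since $Y^{**}=Y$, the operator
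\[
Z:=\begin{pmatrix}0&Y^*\\ Y&0\end{pmatrix},\qquad D(Z):=D(Y)\oplus D(Y^*),
\]
is self-adjoint on $L^2(M)\oplus L^2(M)$. It commutes with $v'\oplus v'$ for
every unitary $v'\in M'$, so that $u_t:=e^{itZ}\in M_2(M)$. We let $Z$, like
$u_t$, act on $M_2(L^2(M))$ column by column, and we set
\[
U_t:=u_t\,j(u_t)\quad(t\in\R),\qquad
V\xi:=\diag(\mu\xi,\nu\xi)\quad(\xi\in L^2(M)).
\]
By a), applied to $M_2(M)$, the $U_t$ form a strongly continuous unitary group
which commutes with $J$ and preserves the cone. Its generator
$\delta:=\frac{d}{dt}U_t|_{t=0}$ is closed and commutes with $J$. The map $V$
is a multiple of an isometry and $VJ=JV$. By d), it sends positive vectors to
positive vectors.

\begin{lem}\label{lem}
If $\xi\in\tilde\F$, then $V\xi\in D(\delta)$ and
\begin{equation}\label{key}
\delta V\xi=\begin{pmatrix}0&d_{Y^*}^{\nu,\mu}\xi\\
d_Y^{\mu,\nu}\xi&0\end{pmatrix}.
\end{equation}
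In particular $\tilde\E[\xi]=\|\delta V\xi\|^2$.
\end{lem}

\begin{proof}
Both $V\xi$ and $JV\xi=VJ\xi$ lie in the domain of $Z$. Apply
$U_t-1=(u_t-1)+u_tJ(u_t-1)J$ to $V\xi$, divide by $t$ and let $t\to0$. As $J$
is antilinear, the limit is $i(ZV\xi-JZVJ\xi)$, and
\[
ZV\xi=\begin{pmatrix}0&\nu Y^*\xi\\ \mu Y\xi&0\end{pmatrix},\qquad
JZVJ\xi=\begin{pmatrix}0&\mu j(Y)\xi\\ \nu j(Y^*)\xi&0\end{pmatrix}.\qedhere
\]
\end{proof}

\subsection{Dirichlet forms associated to modular eigenvectors}

\begin{thm}[Cipriani--Zegarlinski]\label{main}
Let $Y$ be closed, densely defined and affiliated to $M$, with
$\xi_0\in D(Y)\cap D(Y^*)$, and let $\mu,\nu>0$.

\smallskip\noindent
i) The form $(\tilde\E,\tilde\F)$ is densely defined, closable and $J$-real.
Its closure $(\E,\F)$ is $J$-real too.

\smallskip\noindent
ii) Both forms satisfy the first Beurling--Deny condition.

\smallskip\noindent
iii) The contraction semigroup $\{T_t:t\ge0\}$ generated by $(\E,\F)$ is
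completely positivity preserving.

\smallskip\noindent
iv) One has $\xi_0\in\F$ and $Y\xi_0\in D(\Delta_0^{1/2})$. The form $\E$, or
equivalently its semigroup, is conservative if and only if
\begin{equation}\label{eig}
\Delta_0^{1/2}Y\xi_0=(\mu/\nu)\,Y\xi_0 .
\end{equation}
In that case $\E$ is a completely Dirichlet form with respect to
$(M,\omega_0)$ and the semigroup is completely Markovian.
\end{thm}

\begin{proof}
i) Since $D\supseteq M'\xi_0$, the space $\tilde\F$ contains
$M'\xi_0\cap M\xi_0$ and is dense by c). The operator $\delta V$ is closed,
because $\delta$ is closed and $V$ is bounded, and it commutes with $J$. By
Lemma \ref{lem}, $\tilde\E$ is therefore closable, and
$\E[\xi]=\|\delta V\xi\|^2$ on the closure $\F$ of $\tilde\F$ in the graph
norm of $\delta V$. As $J\tilde\F=\tilde\F$, both forms are $J$-real.

\smallskip\noindent
ii) Let $\eta,\zeta\in\F$ be positive and orthogonal. Then $V\eta,V\zeta$ are
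positive and orthogonal, and so are $U_tV\eta,U_tV\zeta$. By self-polarity,
\begin{equation}\label{sign}
\begin{split}
\E(\eta|\zeta)&=\lim_{t\to0}t^{-2}\,(U_tV\eta-V\eta\,|\,U_tV\zeta-V\zeta)\\
&=-\lim_{t\to0}t^{-2}\bigl[(U_tV\eta|V\zeta)+(V\eta|U_tV\zeta)\bigr]\le0 .
\end{split}
\end{equation}
It remains to see that each domain contains the positive parts of its real
vectors. If $\xi\in\tilde\F$ is real, then $\xi_+=p'\xi$ lies in $D$ and is
real, so $\xi_\pm\in\tilde\F$. By \eqref{sign},
$\E[\xi]\ge\E[\xi_+]+\E[\xi_-]$, and in particular
\begin{equation}\label{plus}
\E[\xi_+]\le\E[\xi].
\end{equation}
A real $\xi\in\F$ is the limit in graph norm of vectors $\xi_k\in\tilde\F$,
which we make real by passing to $(\xi_k+J\xi_k)/2$. Then
$(\xi_k)_+\to\xi_+$, and lower semicontinuity extends \eqref{plus} to $\xi$.
Hence $\xi_\pm\in\F$.

\smallskip\noindent
iii) Let $\eta\in L^2_+(M)$ and $s>0$. The vector
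$\xi:=(1+sH)^{-1}\eta\in\F$ is real because $\E$ is $J$-real, and ii) gives
\[
0\le(\xi_-|\eta)=(\xi_-|\xi)+s\,\E(\xi_-|\xi)\le-\|\xi_-\|^2 .
\]
Thus $\xi\ge0$, and the strong limit $T_t=\lim_k(1+tH/k)^{-k}$ preserves
positivity.

Now let $Y$ act entry by entry on $M_n(L^2(M))$. The resulting operator
satisfies the hypotheses of the theorem for $(M_n(M),\Omega_n)$. Its adjoint
is $Y^*$ acting entry by entry, and likewise their images under $j$ are $j(Y)$
and $j(Y^*)$. So its form is $\sum_{k,l}\tilde\E[\xi_{kl}]$ on
$M_n(\tilde\F)$, with closure $\E^n$ and semigroup $T_t^n$. Everything proved
so far thus holds for $\E^n$ and $T^n_t$.

\smallskip\noindent
iv) Let $x_t\in M$ be the lower left entry of $u_t/(it)$. Then $x_t^*$ is the
upper right entry of $u_{-t}/(-it)$. Differentiating $u_t(\xi_0\oplus0)$ and
$u_t(0\oplus\xi_0)$ at $t=0$, we find $x_t\xi_0\to Y\xi_0$ and
$x_t^*\xi_0\to Y^*\xi_0$. Since $S_0$ is closed,
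\begin{equation}\label{S}
Y\xi_0\in D(\Delta_0^{1/2}),\qquad
\Delta_0^{1/2}Y\xi_0=JY^*\xi_0=j(Y^*)\xi_0 .
\end{equation}
We have $\xi_0\in\tilde\F$, and $\delta V\xi_0$ is real, so its two
off-diagonal entries have the same norm. By \eqref{key} and \eqref{S},
\[
\E[\xi_0]=2\,\|\mu Y\xi_0-\nu\Delta_0^{1/2}Y\xi_0\|^2 ,
\]
which proves the equivalence. Suppose now that $\E[\xi_0]=0$. Then
$\E[\xi_0-\eta]=\E[\eta]$ for every $\eta$, so \eqref{plus} gives, for real
$\xi$,
\[
\E[\xi\wedge\xi_0]=\E[(\xi_0-\xi)_+]\le\E[\xi_0-\xi]=\E[\xi].
\]
By iii), $0\le\xi\le\xi_0$ implies $0\le T_t\xi\le T_t\xi_0=\xi_0$. Since
$\E^n[\Omega_n]=\E[\xi_0]=0$, the same two arguments apply to $\E^n$ and
$T^n_t$.
\end{proof}

\section{GNS symmetry and representation by commutators}

In this section $Y$ is as in Theorem \ref{main} and satisfies \eqref{eig}.
Multiplying the form by a constant, we may take $\mu=\lambda$ and
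$\nu=\lambda^{-1}$ with $\lambda>0$. Then $\zeta:=Y\xi_0$ satisfies
$\Delta_0^{1/2}\zeta=\lambda^2\zeta$, and so
$\Delta_0^{is}\zeta=\lambda^{4is}\zeta$ for $s\in\R$.

The symmetric embedding $i_0(x):=\Delta_0^{1/4}x\xi_0$ is injective and maps
$\{x\in M:0\le x\le1\}$ onto $\{\xi:0\le\xi\le\xi_0\}$ (see \cite{BR}
Section 2.5.4). Hence $i_0\circ\Phi_t=T_t\circ i_0$ defines linear maps
$\Phi_t$ on $M$.

\begin{thm}[Uniqueness and GNS symmetry]\label{gns}
i) The space $M'\xi_0$ is a core for $Y$ and for $Y^*$. In particular, $\zeta$
determines $Y$ and $(\E,\F)$.

\smallskip\noindent
ii) For $s\in\R$ and $t\ge0$, one has
$\Delta_0^{is}Y\Delta_0^{-is}=\lambda^{4is}Y$, the operator $T_t$ commutes
with $\Delta_0^{is}$, and
\[
\omega_0(\Phi_t(x)^*y)=\omega_0(x^*\Phi_t(y))\qquad x,y\in M.
\]
\end{thm}

\begin{proof}
i) As $\delta V\xi_0=0$, the group $U_t$ fixes $V\xi_0$, that is,
\[
u_tV\xi_0=Ju_t^*V\xi_0 .
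\]
The entries on the right lie in $JM\xi_0=M'\xi_0$. So every entry $x$ of $u_t$
satisfies $x\xi_0\in M'\xi_0$, whence
$xM'\xi_0=M'x\xi_0\subseteq M'\xi_0$. Thus $M'\xi_0\oplus M'\xi_0$ is dense in
$L^2(M)\oplus L^2(M)$, contained in $D(Z)$ and invariant under all $e^{itZ}$.
A subspace with these three properties is a core for $Z$ (\cite{RS}
Theorem VIII.11). Hence $M'\xi_0$ is a core for $Y$ and $Y^*$, and on it
$Yz'\xi_0=z'\zeta$.

\smallskip\noindent
ii) The core $M'\xi_0$ is invariant under the group $\Delta_0^{is}$, and for
$z'\in M'$
\[
\Delta_0^{is}Y\Delta_0^{-is}z'\xi_0
=\Delta_0^{is}(\Delta_0^{-is}z'\Delta_0^{is})\zeta
=\lambda^{4is}Yz'\xi_0 .
\]
This gives the first identity. Since $J$ is antilinear and commutes with
$\Delta_0^{is}$, conjugation by $\Delta_0^{is}$ multiplies $Y$ and $j(Y^*)$ by
$\lambda^{4is}$, and multiplies $Y^*$ and $j(Y)$ by $\lambda^{-4is}$. So
$\tilde\E$ and its closure are invariant under $\Delta_0^{is}$, and $T_t$
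commutes with this group. Therefore
$T_ti_0(x)=\Delta_0^{1/4}T_t(x\xi_0)$, which means that
$\Phi_t(x)\xi_0=T_t(x\xi_0)$. The last identity now follows from $T_t=T_t^*$.
\end{proof}

\begin{rem}
Every vector in $D(\Delta_0^{1/2})$ equals $Y\xi_0$ for some $Y$ as in
Theorem \ref{main} (\cite{BR} Proposition 2.5.9). So each eigenvector of
$\Delta_0$ gives exactly one Dirichlet form in this way. The dependence on the
choice of $Y$, left as a possibility in the remark before \cite{CZ}
Theorem 2.6, does not occur.
\end{rem}

\begin{thm}[Representation by commutators]
For $y\in M_0$, the vectors $[Y,y]\xi_0$ and $[Y^*,y]\xi_0$ are well defined
and belong to $D(\Delta_0^{1/4})$. Moreover $i_0(y)\in\tilde\F$ and
\[
d_Y^{\lambda,\lambda^{-1}}i_0(y)=i\Delta_0^{1/4}[Y,y]\xi_0,\qquad
d_{Y^*}^{\lambda^{-1},\lambda}i_0(y)=i\Delta_0^{1/4}[Y^*,y]\xi_0 .
\]
Consequently
$\E[i_0(y)]=\|\Delta_0^{1/4}[Y,y]\xi_0\|^2+\|\Delta_0^{1/4}[Y^*,y]\xi_0\|^2$.
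\end{thm}

\begin{proof}
Recall that if $s\mapsto\Delta_0^{is}\eta$ has an entire extension $f$, then
$\eta\in D(\Delta_0^{1/4})$ and $\Delta_0^{1/4}\eta=f(-i/4)$ (see \cite{Tak}
Lemma VI.2.3). For $a$ in $M_0$, respectively in $j(M_0)$, the function
$a_s:=\Delta_0^{is}a\Delta_0^{-is}$ has an entire extension with values in
$M$, respectively in $M'$. Put $\hat a:=a_{-i/4}$. From
$\Delta_0^{is}a\xi_0=a_s\xi_0$ and
$\Delta_0^{is}a\zeta=\lambda^{4is}a_s\zeta$ we get
\[
\Delta_0^{1/4}a\xi_0=\hat a\xi_0,\qquad
\Delta_0^{1/4}a\zeta=\lambda\,\hat a\zeta .
\]
By c), $y\xi_0=b\xi_0$ for some $b\in j(M_0)$. Hence $y\xi_0\in D$ and
$i_0(y)=\hat y\xi_0=\hat b\xi_0\in\tilde\F$. Now $Y$ commutes with $M'$,
$j(Y^*)$ commutes with $M$, and $j(Y^*)\xi_0=\lambda^2\zeta$ by \eqref{S}.
Therefore
\begin{align*}
\Delta_0^{1/4}Yy\xi_0&=\Delta_0^{1/4}b\zeta=\lambda\,\hat b\zeta
=\lambda\,Yi_0(y),\\
\Delta_0^{1/4}yY\xi_0&=\lambda\,\hat y\zeta=\lambda^{-1}\hat y\,j(Y^*)\xi_0
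=\lambda^{-1}j(Y^*)i_0(y).
\end{align*}
Subtracting gives the first formula. The triple $(Y^*,\lambda^{-1},\lambda)$
defines the same conservative form as $(Y,\lambda,\lambda^{-1})$, so it also
satisfies \eqref{eig}, by Theorem \ref{main} iv). The second formula is the
first one applied to this triple.
\end{proof}

\end{document}
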